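# Lattice-Induced Pairs in Superfluid Fermi Gases: Binding, Equation of State, and Swallowtails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how a periodic potential binds fermionic atoms and how the binding affects the superfluid at zero temperature. We prove that every smooth nonconstant periodic potential binds two atoms at unitarity, and we give an explicit lower bound on the binding energy. Within Bogoliubov-de Gennes theory, we then obtain the low-density equation of state in a one-dimensional lattice of any depth, both in the molecular region and across the shifted resonance. In a shallow lattice of intensity $s$, the unitary gas turns molecular at $E_{\rm F}/E_{\rm R}\sim s^4$. We give a sufficient condition for the absence of pair breaking in the whole Brillouin zone. Finally, we derive the threshold and width of the swallowtail for weak lattices and pairs as large as the lattice constant. Exchange of atoms between pairs raises the threshold above its bosonic value, by a factor that diverges at $q_{\rm B}a=2$.

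## I. INTRODUCTION

Feshbach resonances allow a two-component Fermi gas to be tuned from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules. In free space the molecule exists only for a positive scattering length $a$. An optical lattice moves this boundary, as was found for deep lattices in the tight-binding approximation [1,2] and for the one-dimensional (1D) sinusoidal lattice by numerical solution [3].

Watanabe and Yoon [4] reviewed the many-body consequences, which were obtained by solving the Bogoliubov-de Gennes (BdG) equations numerically. The chemical potential of the unitary gas becomes linear in the density [5], and pair breaking can disappear from the Brillouin zone [6]. The energy band can also develop a loop, called a swallowtail [7,8].

The analytic results known to us cover particular limits. Deep lattices are treated by tight binding [1,2], and weak modulations by hydrodynamics and sum rules [5,9]. The Gross-Pitaevskii (GP) limit [10,11] requires a potential that is smooth on the scale of a pair. Here we give a treatment that keeps all Bloch bands and allows a pair to extend over many sites. Section II sets it up.

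In Sec. III, we prove that lattice-induced binding occurs for every geometry and every depth. These two-body results are exact.

In Sec. IV, we derive the BdG equation of state at low density for a 1D lattice of arbitrary shape and depth. It shows that the strong-lattice condition $V_0/E_{\rm F}\gg1$ of Ref. [4] is not by itself sufficient for molecular behavior.

In Sec. V, we discuss the critical velocity and the suppression of pair breaking.

In Sec. VI, we obtain the swallowtail threshold in closed form for pairs of finite size. Section VII gives a summary and states the limits of the analysis.

## II. THEORETICAL FRAMEWORKS

### 2.1. Setup of the System

We use units with $\hbar=2m=1$. The potential $V$ is smooth and periodic, with reciprocal lattice vectors $G$. Except in Sec. 3.1, it depends only on $z$ and has period $d=\pi/q_{\rm B}$. The standard example is

$$V=V_0\sin^2q_{\rm B}z,\qquad V_0=sE_{\rm R},\qquad E_{\rm R}=q_{\rm B}^2 .\tag{1}$$

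For the average density $n$, we set $k_{\rm F}=(3\pi^2n)^{1/3}$ and $E_{\rm F}=k_{\rm F}^2$. Cell averages are written $\langle\cdot\rangle$, and $(f,g)=\langle f^*g\rangle$. The traces ${\rm Tr}$ and ${\rm tr}$ are per unit volume and per unit length, respectively. The letters $c$ and $C$ denote positive constants.

Let $\epsilon_0$ be the bottom of the lowest band and $\psi>0$ its Bloch function, with $\langle\psi^2\rangle=1$. We measure energies from $\epsilon_0$:

$$h=-\nabla^2+V-\epsilon_0=-\psi^{-1}\nabla\cdot\psi^2\nabla\psi^{-1},\qquad \nu=\mu-\epsilon_0 .\tag{2}$$

The $z$ part of $h$ is $h_z$. Its lowest band is $p^2/\sigma+O(p^4)$, with $\sigma=\langle\psi^{-2}\rangle$.

As in Ref. [4], a flow with quasi-momentum $P$ per atom has the pairing field $\Delta=e^{2iPz}\sum_G\Delta_Ge^{iGz}$. The zone edge is $P_{\rm edge}=q_{\rm B}/2$. All statements about BdG solutions and ground states refer to this class. We use the norm $\|\Delta\|^2=\sum_G(1+|G|)|\Delta_G|^2$, for which the Sobolev inequality gives $\langle|\Delta|^4\rangle\le C\|\Delta\|^4$.

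### 2.2. Two-body Problem

For a zero-range interaction, bound states of energy $2\nu<0$ are given by $M(\nu)f=0$ [2,3]. In terms of heat kernels,

$$M(\nu)=\frac{\sqrt{-\nabla^2/4-\nu}-1/a}{8\pi}-\int_0^\infty\! dt\,e^{2\nu t}\left\{[e^{-th}({\bf r},{\bf r}')]^2-[e^{t\nabla^2}({\bf r},{\bf r}')]^2\right\}.\tag{3}$$

The operator in braces has norm $O(t^{-1/2})$ at small $t$, because $V$ is bounded. It has norm $O(t^{-3/2})$ at large $t$, by Eq. (2) and the Nash bound $e^{-th}({\bf r},{\bf r})\le Ct^{-3/2}$ [12]. The integral is therefore a bounded operator, continuous in $V$ and in $\nu\le0$.

The pair wave function associated with $f$ is

$$\Phi_f=(h_1+h_2-2\nu)^{-1}\left[f({\bf r}_1)\delta({\bf r}_1-{\bf r}_2)\right].$$

Regarding it as an integral kernel, we have

$$\partial_\nu(f,Mf)=-2\,{\rm Tr}\,\Phi_f\Phi_f^\dagger<0 .\tag{4}$$

We write $2\nu_P$ for the lowest bound-state energy with pair quasi-momentum $2P$, and $E_b=-2\nu_0$. A bound state exists when $1/a$ exceeds a critical value $1/a_c$. Since the off-diagonal kernel of $M$ is negative, its lowest eigenfunction at $P=0$ is positive and nondegenerate.

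### 2.3. Mean-field Theory

For each transverse momentum, the BdG Hamiltonian is

$$H=\begin{pmatrix}\xi&\Delta\\ \Delta^*&-\xi\end{pmatrix},\qquad \xi=h_z+x,\qquad x=k_\perp^2-\nu .$$

Put $\lambda=x+i\omega$. Let $L(\lambda;\Delta)\ge0$ be the sum of the positive real parts of the four Floquet exponents of $H\Psi=i\omega\Psi$. The Thouless formula [13] reads

$$\ell\equiv L(\lambda;\Delta)-L(\lambda;0)={\rm Re\,tr}\ln(1+X),\qquad X=(h_z+\lambda^*)^{-1}\Delta(h_z+\lambda)^{-1}\Delta^* .$$

Thus $L$ equals ${\rm tr}\ln|H-i\omega|$ up to a constant, and it increases with $|\omega|$.

The pairing field changes the energy of one transverse channel by $-\int\ell\,d\omega/2\pi$. We sum over channels with the measure $dx/4\pi$ and eliminate the bare coupling in favor of $M$. The grand potential per unit volume is then

$$\Omega_\nu[\Delta]=\Omega_\nu[0]+(\Delta,M(\nu')\Delta)+\int\frac{dx\,d\omega}{8\pi^2}\left[\Theta(x+\nu')\,{\rm Re\,tr}X-\Theta(x+\nu)\,\ell\right].\tag{5}$$

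Here $\Theta$ is the step function, $\Omega_\nu[0]$ is the ideal-gas value, and the subtraction point $\nu'\le0$ is arbitrary. Self-consistent solutions are the stationary points of $\Omega_\nu$. Their density is $n=-\partial_\nu\Omega$, and their energy density is $e=\Omega+\mu n$.

We need bounds on the integrand in sectors $x\ge-C|\omega|$. There, Eq. (2) gives

$$|h_z+\lambda|^{-1}\le C\,\psi\,(-\partial_z^2+|\lambda|)^{-1}\psi .$$

Let $Y=|h_z+\lambda|^{-1/2}\Delta|h_z+\lambda|^{-1/2}$. The Kato-Seiler-Simon inequality [14] and the Sobolev inequality on a cell give

$${\rm tr}|Y|^q\le C|\lambda|^{1/2-q}\langle|\Delta|^q\rangle\quad(q=2,4),\qquad \|Y\|_{\rm op}\le C(|\lambda|^{-1}+|\lambda|^{-1/2})\langle|\Delta|\rangle .\tag{6}$$

The operator $X$ is similar to $UYU^\dagger Y^\dagger$ with $U$ unitary. Hence

$$|{\rm tr}X|\le C|\lambda|^{-3/2}\|\Delta\|^2,\qquad \ell\le C|\lambda|^{-3/2}\|\Delta\|^2 .\tag{7}$$

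When $\|Y\|_{\rm op}\le1/2$, the series of the logarithm converges, and

$$|{\rm Re\,tr}X-\ell|\le C|\lambda|^{-7/2}\|\Delta\|^4 .\tag{8}$$

### 2.4. Chemical Potential below the Band

For $\nu<0$, we choose $\nu'=\nu$ and write $\Omega=(\Delta,M\Delta)+R[\Delta]$. By Eq. (6), $R$ is a convergent power series for small $\|\Delta\|$. It is also analytic in $\nu$, $P$ and the lattice depth. The next two lemmas allow this expansion to determine all solutions.

**Lemma 1.** *Let $\nu<0$.*

*(a) $\Omega[\theta\Delta]\le\theta^2\Omega[\Delta]$ for $0\le\theta\le1$. Consequently $R\ge0$, and every solution has $\Omega\le0$.*

*(b) The quartic term of $R$ is $R_4[\Delta]=2\,{\rm Tr}\,(h-\nu)(\Phi_\Delta\Phi_\Delta^\dagger)^2$, which is positive for $\Delta\ne0$.*

*(c) Every particle-like quasiparticle has energy at least $|\nu|$.*

*Proof.* The energy of a channel is the minimum of

$${\rm tr}\,\xi(\Gamma_1+\Gamma_2)-2\,{\rm Re\,tr}\,\Delta^*\alpha\tag{9}$$

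over projectors $\begin{pmatrix}\Gamma_1&-\alpha\\-\alpha^\dagger&1-\Gamma_2\end{pmatrix}$, which describe the BCS states [15].

Let $\tau(y)=(1-\sqrt{1-4y})/2$. Since $\Gamma_1-\Gamma_1^2=\alpha\alpha^\dagger$, we have $\Gamma_1\ge\tau(\alpha\alpha^\dagger)$, and likewise $\Gamma_2\ge\tau(\alpha^\dagger\alpha)$. Replacing $(\alpha,\Gamma_1,\Gamma_2)$ by

$$\left(\theta\alpha,\ \tau(\theta^2\alpha\alpha^\dagger),\ \tau(\theta^2\alpha^\dagger\alpha)\right)$$

gives another projector. Because $\xi>0$ and $\tau(\theta^2y)\le\theta^2\tau(y)$, its energy in the field $\theta\Delta$ is at most $\theta^2$ times Eq. (9). The other terms of $\Omega$ are quadratic, so the inequality in (a) follows.

Letting $\theta\to0$ gives $R\ge0$. Letting $\theta\to1$ gives $\partial_\theta\Omega[\theta\Delta]|_{\theta=1}\ge2\Omega[\Delta]$, and the left side vanishes for a solution.

For (b), insert $\tau(y)=y+y^2+\cdots$ in Eq. (9). The quadratic part is minimized by $\alpha=\Phi_\Delta$, and the fourth-order energy is the quartic part evaluated there. Its two traces are equal because $\Phi_\Delta$ is symmetric and $h$ is real.

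For (c), an eigenstate $(u,v)$ of $H$ with energy $\epsilon$ satisfies

$$\epsilon\,[(u,u)-(v,v)]=(u,\xi u)+(v,\xi v)\ge|\nu|\,[(u,u)+(v,v)].\qquad\blacksquare$$

**Lemma 2.** *Suppose that $M\ge0$ has a nonzero kernel $\mathcal N$ at some parameter values with $\nu<0$. Within a small distance $\delta$ of these values, all solutions obey $\|\Delta\|^2\le C\delta$. They correspond one-to-one to the stationary points of an analytic, phase-invariant function on a ball in $\mathcal N$,*

$$\Omega_{\rm red}(\varphi)=(\varphi,M\varphi)+R_4[\varphi]+O\!\left(\delta^2\|\varphi\|^2+\delta\|\varphi\|^4+\|\varphi\|^6\right).\tag{10}$$

*Proof.* The operator $M$ has discrete spectrum, so $\mathcal N$ is finite-dimensional and there is a gap above it. Write $\Delta=\varphi+\Delta_\perp$ with $\varphi\in\mathcal N$. On a small sphere $\|\Delta\|=r$, Lemma 1(b) gives

$$\Omega\ge c\|\Delta_\perp\|^2+c\|\varphi\|^4-C\left(\delta r^2+r^3\|\Delta_\perp\|+r^6\right)\ge c'r^4-C\delta r^2 .$$

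This is positive when $r^2$ is a sufficiently large multiple of $\delta$. By Lemma 1(a), $\Omega>0$ everywhere outside that sphere, so there is no solution outside it. Inside, $\Omega$ is strictly convex in $\Delta_\perp$. The implicit function theorem gives a unique analytic $\Delta_\perp=O(\delta\|\varphi\|+\|\varphi\|^3)$, and Eq. (10) follows. $\blacksquare$

## III. LATTICE-INDUCED BOUND PAIRS

### 3.1. Arbitrary Lattices

Here $V$ may be periodic in one, two or three directions. Write $\psi^2=\sum_G\rho_Ge^{iG\cdot{\bf r}}$ and $w_G=|\rho_G|^2/\langle\psi^4\rangle$, so that $\sum_Gw_G=1$.

**Result 1.** *For every lattice,*

$$\frac1{a_c}\le-\frac\pi4\sum_Gw_G|G| .\tag{11}$$

*When $1/a$ exceeds the right side, $E_b\ge2k_b^2$, where $k_b>0$ is the unique root of*

$$k_b=\frac1a+\sum_Gw_G\frac{|G|}2\arctan\frac{|G|}{2k_b}.\tag{12}$$

*In particular, every nonconstant $V$ binds two atoms at unitarity.*

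*Proof.* With ${\bf r}={\bf r}_1-{\bf r}_2$, take the Jastrow-type trial function

$$\Psi=\chi\phi,\qquad \chi=\psi({\bf r}_1)\psi({\bf r}_2),\qquad \phi=e^{-kr}/r .$$

At fixed center of mass ${\bf R}$, we have $\chi=\psi^2({\bf R})+O(r^2)$. Thus $\Psi$ obeys the Bethe-Peierls condition with scattering length $1/k$. Since $h\psi=0$, for $r\neq0$ we find

$$(h_1+h_2+2k^2)\Psi=-4\nabla_{\bf r}\chi\cdot\nabla\phi .$$

The average of $\chi^2$ over ${\bf R}$ is $A({\bf r})=\sum_G|\rho_G|^2e^{iG\cdot{\bf r}}$. For scattering length $1/k$, the expectation value of the Hamiltonian plus $2k^2$ is therefore

$$-\int\nabla A\cdot\nabla\phi^2\,d{\bf r}=\int\phi^2\nabla^2A\,d{\bf r}=-8\pi\sum_G|\rho_G|^2\frac{|G|}2\arctan\frac{|G|}{2k}.$$

There is no boundary term because $\nabla A=O(r)$.

The zero-range energy form depends on $a$ only through the term $-(8\pi/a)\langle|r\Psi|^2_{r=0}\rangle$ [16]. Changing the scattering length from $1/k$ to $a$ thus adds $8\pi(k-1/a)\langle\psi^4\rangle$. The total vanishes at $k=k_b$, and the variational principle gives $E_b\ge2k_b^2$.

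The sum in Eq. (12) decreases with $k_b$ from the value $(\pi/4)\sum_Gw_G|G|$. This gives the existence and uniqueness of the root, and Eq. (11). Finally, $\psi$ is constant only if $V$ is. $\blacksquare$

The bound uses only the one-atom ground state. Two atoms in that state are most likely to be found at zero separation, since $A({\bf r})\le A(0)$, and at resonance this correlation is enough to bind them.

### 3.2. Shallow Lattices

**Result 2.** *Let $V(z)$ be $s$ times a fixed nonconstant function. As $s\to0$,*

$$\frac1{a_c}=-\frac{\pi^2}2\sum_{G\ne0}\frac{|V_G|^2}{|G|^3}+o(s^2),\tag{13}$$

*and $E_b=(2/a_c^2)[1+o(1)]$ at unitarity. For the lattice (1),*

$$\frac1{a_c}\simeq-\frac{\pi^2}{128}s^2q_{\rm B},\qquad E_b\simeq\frac{\pi^4}{8192}s^4E_{\rm R}.\tag{14}$$

*Proof.* Let $\mathcal G(z)$ be the diagonal of $(h_z-\nu)^{-1}$. Let $\gamma(\nu)$ be the Floquet exponent of $h_z$ at energy $\nu$, so that $\langle\mathcal G\rangle=-\gamma'(\nu)$. The semigroup property gives

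$$\int[e^{-th}({\bf r},{\bf r}')]^2d{\bf r}'=(8\pi t)^{-1}e^{-2th_z}(z,z).$$

Applying Eq. (3) to the constant function, we obtain $8\pi\,\partial_\nu M1=-\mathcal G$. We integrate from $\nu=-\infty$, where the effect of $V$ vanishes:

$$8\pi(1,M1)=\gamma(\nu)-\frac1a,\qquad 8\pi(M1)_G=-\int_{-\infty}^\nu\mathcal G_G\,d\nu'\quad(G\neq0).\tag{15}$$

The function $\mathcal G$ is a product of two solutions of the Schrödinger equation. With $\nu=-k^2$, it therefore obeys

$$\mathcal G'''-4k^2\mathcal G'=4[(V-\epsilon_0)\mathcal G]'-2V'\mathcal G .$$

Inverting the left side on the modes $G\ne0$ and iterating once gives

$$\mathcal G_G=-\langle\mathcal G\rangle\left[\frac{2V_G}{G^2+4k^2}+O\!\left(\frac{s^2}{1+k^2}\right)\right].$$

Errors here are measured in the $\ell^2$ norm over $G$. The quantity $2k\langle\mathcal G\rangle$ is bounded by the Nash estimate, and it tends to 1 as $s\to0$. By dominated convergence,

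$$8\pi(M1)_G=\frac{\pi V_G}{2|G|}+o(s)\qquad(s,\nu\to0).$$

By continuity of $M$, both $1/a_c$ and the value of $\nu_0$ at unitarity tend to zero with $s$. On the modes $G\ne0$, we then have $8\pi M=|G|/2+o(1)$. Eliminating these modes from $Mf=0$ leaves

$$\gamma(\nu)-\frac1a=\frac{\pi^2}2\sum_{G\ne0}\frac{|V_G|^2}{|G|^3}+o(s^2).$$

Since $\gamma(0)=0$ and $\gamma(\nu)=\sqrt{-\nu}\,[1+o(1)]$ in this limit, both statements follow. $\blacksquare$

The $|G|^{-3}$ term is the two-body counterpart of the known contact term in the density response at large momentum [17]. Here it fixes the density scale in Sec. 4.2.

## IV. EQUATION OF STATE AND LONG-WAVELENGTH PROPERTIES

### 4.1. Molecular Region

**Result 3.** *Suppose that $\nu_P<0$ and that the corresponding pair state $\Phi$ is nondegenerate. This holds near $P=0$ whenever $1/a>1/a_c$, and hence at unitarity in every nonconstant lattice.*

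*For $\nu$ slightly above $\nu_P$, the BdG equations have exactly one solution with $\Delta\ne0$, up to a phase. It is the ground state. Its energy is analytic in $n$ and $P$, with*

$$e(n,P)=(\epsilon_0+\nu_P)\,n+\frac{g_P}2n^2+O(n^3),\qquad g_P=\frac{{\rm Tr}\,(h-\nu_P)(\Phi\Phi^\dagger)^2}{({\rm Tr}\,\Phi\Phi^\dagger)^2}>0 .\tag{16}$$

*Proof.* Let $M(\nu_P)f=0$, normalized by $2\,{\rm Tr}\,\Phi_f\Phi_f^\dagger=1$. By Lemma 2, $\Omega_{\rm red}(Af)$ is analytic in $t=|A|^2$. Equation (4) and Lemma 1(b) give its leading terms,

$$\Omega_{\rm red}=-(\nu-\nu_P)\,t+\tfrac12g_Pt^2+\cdots .$$

It has a single small stationary point with $t>0$, namely $t\simeq(\nu-\nu_P)/g_P$. This is the global minimum of $\Omega$, since $\Omega>0$ outside the ball of Lemma 2. The density $n=t+O(t^2)$ is analytic in $\nu$ with nonzero slope. Inverting this relation and integrating $\mu=\partial_ne$ gives Eq. (16). $\blacksquare$

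The incompressibility, effective mass and sound velocity at $P=0$ are therefore

$$\kappa^{-1}=g_0n+O(n^2),\qquad \frac1{m^*}=\partial_P^2\nu_P\big|_{P=0}+O(n),\qquad c_s^2=\frac{\kappa^{-1}}{m^*}.\tag{17}$$

The mass is finite. To see this, let $-J(z,z')<0$ be the off-diagonal kernel of $M(\nu_0)$, and let $f>0$ be its zero mode. For any function $v$ with quasi-momentum $2P$,

$$(fv,M(\nu_0)fv)=\frac12\left\langle\int dz'\,J(z,z')f(z)f(z')\,|v(z)-v(z')|^2\right\rangle\ge cP^2\langle|v|^2\rangle .$$

The last step bounds $Jff$ below by a constant for $|z-z'|\le d$ and uses the Fourier series of $v$. With Eq. (4), it gives $\nu_P-\nu_0\ge c'P^2$.

The linear equation of state found numerically in Refs. [4,5] thus holds at unitarity for every depth and shape of the lattice.

### 4.2. Across the Shifted Resonance

The expansion (16) requires $g_0n\ll E_b$. We now remove this restriction and allow $\mu$ to enter the band.

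Let $M_c$ be $M(0)$ at $a=a_c$. Let $f>0$ solve $M_cf=0$, with $\langle\psi^2f\rangle=1$. Define

$$\frac1{a_{\rm eff}}=\frac{\langle f^2\rangle}{\sqrt\sigma}\left(\frac1a-\frac1{a_c}\right),\qquad \tilde k=\sigma^{-1/6}k_{\rm F}.\tag{18}$$

The two-body threshold law of Refs. [2,3] involves a renormalized detuning of this kind.

For the uniform gas with chemical potential $y$ and gap $A$, the grand potential is $W_y(A)-A^2/8\pi a$, where

$$W_y(A)=\int\frac{d{\bf k}}{(2\pi)^3}\left[k^2-y-\sqrt{(k^2-y)^2+A^2}+\frac{A^2}{2k^2}\right].$$

Minimizing it gives the usual crossover equation of state $\mu=E_{\rm F}\,\mathcal M(1/k_{\rm F}a)$ [18]. Here $\mathcal M(0)\simeq0.59$, and $\mathcal M(b)\simeq-b^2+2/(3\pi b)$ for $b\gg1$.

**Result 4.** *Let $P=0$, and let $n\to0$ with $1/\tilde ka_{\rm eff}$ bounded. The ground state has*

$$\mu=\epsilon_0+\tilde k^2\left[\mathcal M\!\left(\frac1{\tilde ka_{\rm eff}}\right)+o(1)\right].\tag{19}$$

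*For a lattice of fixed shape, the error is uniform in any range of depths $0\le s\le s_{\max}$.*

*Proof.* We rescale by writing

$$\nu=\eta^2y,\qquad \frac1a-\frac1{a_c}=\eta b,\qquad \Delta=\eta^2D,\qquad \tilde\Omega_y[D]=\eta^{-5}\Omega_\nu[\Delta],$$

and let $\eta\to0$ with $y$ and $b$ bounded. All constants below are uniform in $s$, because $\psi$, $f$ and $M_c$ depend continuously on $s$.

*Step 1: bounded fields.* We claim that, uniformly for bounded $\|D\|$,

$$\tilde\Omega_y[D]=\frac{(D,M_cD)}\eta-\frac{b\langle|D|^2\rangle}{8\pi}+\sqrt\sigma\,W_y(|A|)+o(1),\qquad A=\langle\psi^2D\rangle .\tag{20}$$

Consider $H\Psi=i\omega\Psi$ at the spectral parameter $\eta^2\lambda$. Setting $\Psi=\psi\,{\bf q}$ and $\psi^2{\bf q}'=\eta\,{\bf p}$ turns it into

$${\bf q}'=\eta\psi^{-2}{\bf p},\qquad {\bf p}'=\eta\psi^2\Lambda{\bf q},\qquad \Lambda=\begin{pmatrix}\lambda^*&D\\-D^*&\lambda\end{pmatrix}.$$

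The transfer matrix over one period is

$$1+\eta d\begin{pmatrix}0&\sigma\\ \langle\psi^2\Lambda\rangle&0\end{pmatrix}+O(\eta^2).$$

By continuity of eigenvalues, uniformly for bounded $\lambda$,

$$\eta^{-1}L(\eta^2\lambda;\eta^2D)=2\sqrt\sigma\;{\rm Re}\left(x+i\sqrt{\omega^2+|A|^2}\right)^{1/2}+o(1).$$

This is $\sqrt\sigma$ times the value for a uniform gas with gap $|A|$.

For $x>0$, the quantity $\eta^{-1}{\rm Re\,tr}X$ converges in the same way. Indeed, by Eq. (8), it differs from $\eta^{-1}\theta^{-2}\ell(\eta^2\lambda;\theta\eta^2D)$ by $O(\theta^2)$ for small $\theta$, uniformly in $\eta$.

We now use Eq. (5) with $\nu'=0$. By Eqs. (6)–(8), the rescaled integrand has the following bounds:

- $C(1+|\lambda|^{-3/2})$ for bounded $\lambda$;
- $C|\lambda|^{-3/2}$ for large $\lambda$ in the strip between $x=0$ and $x=-y$;
- $C|\lambda|^{-7/2}$ for the remaining large $\lambda$.

These are integrable, so dominated convergence applies. The ideal-gas term also tends to $\sqrt\sigma$ times its uniform value, because the band is $p^2/\sigma+O(p^4)$. This proves Eq. (20).

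*Step 2: large fields cannot minimize.* Write $D=Af+D_\perp$. Since $f$ is the only zero mode of $M_c$, we have $(D,M_cD)\ge c\|D_\perp\|^2$.

Put $y'=\min(y,-1)$ and fix any $B>0$. On a sphere $\|D\|=r$, either $\|D_\perp\|\ge r/2$ or $|A|\ge r/(2\|f\|)$. Also, $W_{y'}(A)$ grows as $A^{5/2}$. Choosing $r$ large and then $\eta$ small, we find from Eq. (20) that $\tilde\Omega_{y'}\ge Br^2$ on the sphere. Lemma 1(a) then gives

$$\tilde\Omega_{y'}[D]\ge B\|D\|^2\qquad(\|D\|\ge r).\tag{21}$$

To pass from $y'$ to $y$, we need an upper bound on the integral of $\eta^{-1}\ell$ over the strip $-y<x<-y'$. For $|\omega|\ge1$, Eq. (7) gives $\eta^{-1}\ell\le C|\omega|^{-3/2}\|D\|^2$. For $|\omega|<1$, the positivity of $L$ and its monotonicity in $|\omega|$ give

$$\eta^{-1}\ell\le\eta^{-1}L\big(\eta^2(x+i);\eta^2D\big)\le C(1+\|D\|^2).$$

Hence $\tilde\Omega_y\ge\tilde\Omega_{y'}-C(1+\|D\|^2)$ for every $D$. For large $B$, Eq. (21) shows that $\tilde\Omega_y>0$ when $\|D\|\ge r$. Since $\tilde\Omega_y[0]\le0$, the infimum can be taken over the ball.

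*Step 3: minimization.* In the ball, the first term of Eq. (20) forces $D_\perp\to0$, and it vanishes for $D=Af$. Thus

$$\inf_D\tilde\Omega_y=\sqrt\sigma\,\min_{A\ge0}\left[W_y(A)-\frac{A^2}{8\pi\eta a_{\rm eff}}\right]+o(1).$$

The rescaled pressure therefore converges to $\sqrt\sigma$ times that of the uniform gas. Pressures are convex in $y$, and the uniform one is differentiable and strictly convex where it is positive. The value of $y$ belonging to a given rescaled density therefore converges too. Choosing $\eta=\tilde k$ gives Eq. (19). $\blacksquare$

Because Eq. (19) is uniform in $s$, it can be combined with Eq. (14). Take the unitary gas in the lattice (1), and let $s\to0$ and $E_{\rm F}/E_{\rm R}\to0$ with $s^4E_{\rm R}/E_{\rm F}$ bounded. Then

$$\frac{\mu-\epsilon_0}{E_{\rm F}}=\mathcal M\!\left(\frac{\pi^2s^2}{128}\sqrt{\frac{E_{\rm R}}{E_{\rm F}}}\right)+o(1).\tag{22}$$

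Lowering the density at $1/a=0$ thus carries the gas through the BEC half of the crossover, on the scale $E_{\rm F}\sim s^4E_{\rm R}$. In the window $s^4\ll E_{\rm F}/E_{\rm R}\ll s$, the ratio $V_0/E_{\rm F}$ is arbitrarily large, yet $\mu-\epsilon_0$ keeps its free-space value $0.59E_{\rm F}$.

## V. STABILITY

### 5.1. Long-wavelength Phonons

The hydrodynamic criterion [4] places the phonon instability at

$$(\partial_n\partial_Pe)^2=\partial_n^2e\;\partial_P^2e .$$

The energy (16) is analytic, and it is even in $P$. The criterion therefore reads

$$(P/m^*)^2=g_0n/m^*+O(n^2+nP^2+P^4).$$

At low density, the critical quasi-momentum and the critical velocity $v_c=n^{-1}\partial_Pe|_{P_c}$ are

$$P_c=m^*c_s\,[1+O(n)],\qquad v_c=c_s\,[1+O(n)].\tag{23}$$

Since $\nu<0$, Lemma 1(c) excludes pair breaking at these momenta. For the unitary gas in any fixed nonconstant lattice, $v_c$ thus vanishes as $n^{1/2}$, whereas in free space it scales as $n^{1/3}$.

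### 5.2. Pair-breaking Excitations

**Result 5.** *Suppose that the root of Eq. (12) satisfies $k_b>q_{\rm B}/2$. Then there is $n_1>0$ such that, for $n<n_1$, the ground state has a positive quasiparticle gap at every $P$ in the Brillouin zone.*

*Proof.* Multiplying the real pair ground state by $e^{iP(z_1+z_2)}$ shows that

$$\nu_P\le\nu_0+P^2\le-k_b^2+q_{\rm B}^2/4<0 .$$

Choose $\nu_1$ strictly between this bound and zero. Then $M(\nu_1)$ has a negative eigenvalue for every $P$. By compactness of the zone, the pressure at $\nu_1$ is at least some $p_1>0$ for all $P$.

The pressure is convex in $\nu$ and vanishes at $\nu_0$. Every density below $n_1=p_1/(\nu_1-\nu_0)$ therefore has $\nu<\nu_1$. By Lemma 1(c), the gap is at least $|\nu_1|$. $\blacksquare$

For the lattice (1), $\psi^2$ concentrates at the minima as $s\to\infty$. Each $w_G$ then tends to zero, and $k_b\to\infty$ at any fixed $1/a$. The disappearance of pair breaking, seen numerically at $s=5$ in Refs. [4,6], thus occurs for every scattering length when the lattice is deep enough and the gas is dilute enough.

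## VI. ENERGY BAND STRUCTURE

For point-like bosons, the swallowtail follows from a two-mode energy at the zone edge [19,20]. Applied to molecules with the mean-field scattering length $2a$, it gives the threshold $4\pi an=V_0$ used in Refs. [4,7]. This requires $q_{\rm B}a\ll1$. We now allow $q_{\rm B}a$ to be of order one.

### 6.1. Threshold and Width of the Swallowtail

Take the lattice (1), and fix $a>0$ with $\zeta\equiv q_{\rm B}a/2<1$. A free pair at the zone edge has the energy $\nu_*=-(1-\zeta^2)/a^2<0$ per atom. We let $V_0\to0$ with $n/V_0$ in a compact subset of $(0,\infty)$. We consider all solutions for which $\delta P=P-P_{\rm edge}$ and $\nu-\nu_*$ are $O(V_0)$.

**Result 6.** *The lowest band has a swallowtail exactly when $n>n_c$, where*

$$n_c=\frac{V_0}{4\pi a}\;\frac{\arctan\zeta}{\zeta}\;\frac{1+\zeta^2}{1-\zeta^2}\;[1+O(V_0)].\tag{24}$$

*At fixed $n/n_c>1$, its half width is*

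$$\frac{\delta P_{\max}}{P_{\rm edge}}=\frac s2\,\frac{\arctan\zeta}{\zeta}\left[\left(\frac n{n_c}\right)^{2/3}-1\right]^{3/2}+O(s^2).\tag{25}$$

*Proof.* We apply Lemma 2 at $V_0=0$, $P=P_{\rm edge}$ and $\nu=\nu_*$. The kernel is spanned by $e^{\pm iq_{\rm B}z}$. We normalize the two amplitudes $c_\pm$ so that $|c_\pm|^2$ are atom densities.

*Quadratic terms.* To first order, the two modes have the energies $\nu_*+V_0/2\pm q_{\rm B}\delta P$ per atom. The lattice couples them with the strength $-V_0F/4$. Here

$$F=\int\frac{e^{-2r/a}}{2\pi ar^2}\cos(q_{\rm B}z)\,d{\bf r}=\frac{\arctan\zeta}\zeta$$

is the pair form factor found in Ref. [3].

*Quartic terms.* Let ${\bf K}=q_{\rm B}\hat{\bf z}$ and $\xi_{\bf k}=k^2-\nu_*$. As functions of the momentum of one atom, the two pair wave functions are proportional to $1/E_\pm$, where

$$E_\pm=\xi_{\bf k}+\xi_{\pm{\bf K}-{\bf k}}=2\left[({\bf k}\mp{\bf K}/2)^2+a^{-2}\right].$$

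In ${\rm Tr}\,\xi(\Phi\Phi^\dagger)^2$, up to a common normalization, the coefficient of $|c_\pm|^4$ is

$$\int\xi_{\bf k}E_\pm^{-4}\,d{\bf k}=\frac12\int E_+^{-3}\,d{\bf k}.$$

Momentum conservation leaves four mixed terms, all proportional to $|c_+|^2|c_-|^2$. Their sum has the coefficient

$$\int\frac{2\xi_{\bf k}+\xi_{{\bf K}-{\bf k}}+\xi_{-{\bf K}-{\bf k}}}{E_+^2E_-^2}\,d{\bf k}=2\int\frac{d{\bf k}}{E_+^2E_-}.$$

Both integrals follow from

$$\int\frac{d{\bf k}}{(2\pi)^3}\frac1{(k^2+a^{-2})^2\,[({\bf k}+{\bf K})^2+a^{-2}]}=\int d{\bf r}\,e^{i{\bf K}\cdot{\bf r}}\,\frac{a\,e^{-2r/a}}{32\pi^2r}=\frac{a}{8\pi(K^2+4a^{-2})}.$$

The ratio of the mixed coefficient to the pure one is thus $4/(1+\zeta^2)$. The same integral at $K=0$ gives $g_P=2\pi a$ in Eq. (16) for $V=0$. Hence

$$R_4=\pi a\left(|c_+|^4+|c_-|^4+\frac4{1+\zeta^2}|c_+|^2|c_-|^2\right).\tag{26}$$

*Fixed density.* We eliminate $\nu$ and $t=|c_+|^2+|c_-|^2$ by making $\Omega_{\rm red}+\mu n$ stationary in them. The leading term $-\nu t$ makes this step nondegenerate. What remains is a function of the unit vector

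$${\bf S}=\left(2\,{\rm Re}\,c_+^*c_-,\ 2\,{\rm Im}\,c_+^*c_-,\ |c_+|^2-|c_-|^2\right)/t ,$$

namely

$$\frac en=\nu_*+\frac{V_0}2+\pi an+q_{\rm B}\delta P\,S_z-B_1S_x+\frac{B_2}2(1-S_z^2)+O(V_0^2),\tag{27}$$

$$B_1=\frac{V_0F}4,\qquad B_2=\pi an\,\frac{1-\zeta^2}{1+\zeta^2}.$$

The remainder is analytic in ${\bf S}$, $n/V_0$ and $\delta P/V_0$, so its derivatives in these variables are also $O(V_0^2)$.

*Stationary points.* Since $B_1\ne0$, all stationary points of the leading function lie on the circle $S_y=0$, and they are nondegenerate in the direction of $S_y$. The exact symmetry $\Delta(z)\to\Delta^*(-z)$ reverses $S_y$. The exact stationary points therefore lie on this circle too.

At $\delta P=0$, reflection makes the energy even in $S_z$. The maximum at $S_x=-1$ is nondegenerate and belongs to the second band. Near $S_x=1$, Eq. (27) varies as

$$\tfrac12(B_1-B_2)S_z^2+\tfrac18B_1S_z^4+\cdots .$$

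There is thus a nondegenerate pitchfork bifurcation at $B_2=B_1+O(V_0^2)$, which is Eq. (24). Beyond it, two minima with $S_x\simeq B_1/B_2$ carry the opposite currents $\partial_Pe\simeq nq_{\rm B}S_z$.

For $\delta P\neq0$, put ${\bf S}=(\sin\vartheta,0,\cos\vartheta)$. To leading order, the states with $S_x>0$ satisfy

$$q_{\rm B}\delta P=B_2\cos\vartheta-B_1\cot\vartheta .$$

For $B_2<B_1$, the right side is monotonic, and the band is single-valued. For $B_2>B_1$, it has two nondegenerate extrema, at $\sin^3\vartheta=B_1/B_2$. The band then has three branches for

$$q_{\rm B}|\delta P|<\left(B_2^{2/3}-B_1^{2/3}\right)^{3/2}.$$

The extrema persist under the remainder, which gives Eq. (25). $\blacksquare$

### 6.2. Comparison with Bosons

In the variables of Ref. [4], the leading-order condition for a swallowtail is

$$\frac4{3\pi}\,k_{\rm F}a\,\frac{E_{\rm F}}{sE_{\rm R}}>\frac{\arctan\zeta}{\zeta}\,\frac{1+\zeta^2}{1-\zeta^2}.\tag{28}$$

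As $\zeta\to0$, the right side tends to 1 and we recover the GP condition. For $s=0.1$ and $E_{\rm F}/E_{\rm R}=2.5$, that limit gives the value $1/k_{\rm F}a\simeq10.6$ quoted in Ref. [4].

The two factors in Eq. (28) act in opposite directions. The form factor weakens the lattice seen by a pair, so by itself it would lower the threshold. The second factor comes from the exchange of atoms, which is less effective between pairs that move in opposite directions. It reduces the extra interaction energy of a standing wave, and it is the larger effect. At $q_{\rm B}a=1$, the threshold is about 55% above the GP value.

At $q_{\rm B}a=2$, Eq. (26) gives the standing wave and the running wave the same interaction energy, and the coefficient of $V_0$ in Eq. (24) diverges. This is also the point where the zone-edge pair reaches the energy of two atoms at rest. For $q_{\rm B}a>2$ and small $V_0$, the operator $M(\nu)$ is positive at the zone edge for all $\nu<0$. By Lemma 1(a), no paired solution with $\mu<\epsilon_0$ exists there.

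## VII. SUMMARY AND OUTLOOK

We have shown that every smooth nonconstant periodic potential binds two atoms at unitarity, with the explicit bounds (11) and (12). Within BdG theory, the low-density equation of state in a 1D lattice of any depth is given by Eqs. (16) and (19). In a shallow lattice, the unitary gas becomes molecular on the scale $E_{\rm F}\sim s^4E_{\rm R}$. We have also obtained a criterion for the absence of pair breaking, and closed forms for the threshold and width of the swallowtail of finite-size pairs.

Results 1 and 2 involve no approximation beyond the zero-range interaction. Results 3–6 are statements about the mean-field equations at low density, for pairing fields of the Bloch form in Sec. 2.1. Four-body correlations reduce the molecular scattering length from $2a$ to about $0.6a$ in free space [21], so they should also modify $g_P$ and Eq. (24). The swallowtails on the BCS side at $E_{\rm F}\gtrsim E_{\rm R}$ [7] lie outside the present analysis.

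## REFERENCES

1. P. O. Fedichev, M. J. Bijlsma, and P. Zoller, Phys. Rev. Lett. **92**, 080401 (2004).
2. M. Wouters and G. Orso, Phys. Rev. A **73**, 012707 (2006).
3. G. Orso, L. P. Pitaevskii, S. Stringari, and M. Wouters, Phys. Rev. Lett. **95**, 060402 (2005).
4. G. Watanabe and S. Yoon, arXiv:1301.3363.
5. G. Watanabe, G. Orso, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **78**, 063619 (2008).
6. G. Watanabe, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **83**, 033621 (2011).
7. G. Watanabe, S. Yoon, and F. Dalfovo, Phys. Rev. Lett. **107**, 270404 (2011).
8. G. Watanabe, B. P. Venkatesh, and R. Dasgupta, arXiv:1603.08818.
9. G. Orso and S. Stringari, Phys. Rev. A **109**, 023301 (2024).
10. P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).
11. C. Hainzl and R. Seiringer, Lett. Math. Phys. **100**, 119 (2012).
12. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).
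13. D. J. Thouless, J. Phys. C **5**, 77 (1972); W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983). For periodic coefficients, the formula follows by averaging Hill's determinant over the quasi-momentum with Jensen's formula.
14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Theorem 4.1. We use the version per unit length, ${\rm tr}|f(z)g(-i\partial_z)|^q\le\langle|f|^q\rangle\int|g(p)|^q\,dp/2\pi$ for $q\ge2$, which follows by the same interpolation.
15. V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).
16. G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré A **60**, 253 (1994).
17. D. T. Son and E. G. Thompson, Phys. Rev. A **81**, 063634 (2010); J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).
18. A. J. Leggett, in *Modern Trends in the Theory of Condensed Matter* (Springer, 1980); S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).
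19. B. Wu and Q. Niu, Phys. Rev. A **61**, 023402 (2000); B. Wu, R. B. Diener, and Q. Niu, Phys. Rev. A **65**, 025601 (2002).
20. D. Diakonov, L. M. Jensen, C. J. Pethick, and H. Smith, Phys. Rev. A **66**, 013604 (2002).
21. D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
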